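\documentclass[11pt,twoside]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rin}{\rho_{\mathrm{in}}}
\newcommand{\rout}{\rho_{\mathrm{out}}}

\begin{document}
\title{A Short Proof of Multipolaron Binding\\ in a Constant Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Anapolitanos and Griesemer, any number of polarons in a
constant magnetic field bind in the Pekar-Tomasevich approximation, and the
energy functional has a minimizer, if the coupling constant $\alpha<1$ is close
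enough to $1$. We give a short, self-contained proof, which is the same for
fermions, bosons and distinguishable particles. It compares two estimates.
Confining a bound cluster to a ball of radius $R$ costs an energy that is
exponentially small in $R$. At $\alpha=1$, any two such confined clusters gain
at least $cR^{-8}$ in an explicit correlated trial state. The inequality behind
the first estimate also gives the existence and the exponential decay of
minimizers.
\end{abstract}

\section{Introduction}

An electron in a polar crystal polarizes the lattice, and the polarization
attracts other electrons. In the approximation of Pekar and Tomasevich this
effect cancels only a fraction $\alpha<1$ of the Coulomb repulsion between two
distant groups of electrons, so that binding has to come from correlations.
Anapolitanos and Griesemer \cite{AG} showed that binding does occur for
$\alpha$ near $1$, for every number of electrons and in every constant
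magnetic field. The purpose of this paper is to prove their theorem by a
direct and elementary argument.

Fix the number $q\in\N$ of spin states and let
$\cH_N=\wedge^N L^2(\R^3\times\{1,\dots,q\})$. We regard $\Psi\in\cH_N$ as a
vector-valued function on $\R^{3N}$, so that $|\Psi|^2$ includes the sum over
spins. The density $\rho_\Psi$ is the sum of the $N$ one-particle marginals of
$|\Psi|^2$. Given a linear vector potential $A:\R^3\to\R^3$, we put
$D_{A,x}=-i\nabla_x+A(x)$ and
\[
  T(\Psi)=\sum_{j=1}^N\|D_{A,x_j}\Psi\|^2,\qquad
  D(\rho)=\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy .
\]
Let $\cQ_N=\{\Psi\in\cH_N: T(\Psi)<\infty\}$, with the norm
$(\|\Psi\|^2+T(\Psi))^{1/2}$. A \emph{state} is a vector $\Psi\in\cQ_N$ with
$\|\Psi\|=1$. With the strength of the repulsion set to one, as in \cite{AG},
the Pekar-Tomasevich energy of a state is
\begin{equation}\label{PT}
  \cE^N(\Psi)=T(\Psi)+\sum_{i<j}\int\frac{|\Psi|^2}{|x_i-x_j|}
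  -\alpha D(\rho_\Psi).
\end{equation}
We write $E^N$ for its infimum over all states. The dependence on $\alpha>0$
is not displayed. We say that \emph{$N$ polarons bind} if
\begin{equation}\label{binding}
  E^N<E^k+E^{N-k}\qquad\text{for } k=1,\dots,N-1 .
\end{equation}
For $N=1$ this condition is empty.

\begin{theorem}\label{main}
Let $A$ be linear and $B=\operatorname{curl}A$. For every $N\in\N$ there is a
number $\alpha_{N,B}\in(0,1)$ such that, whenever $\alpha_{N,B}<\alpha\le1$,
\begin{itemize}
\item[(a)] $N$ polarons bind,
\item[(b)] the infimum $E^N$ is attained,
\item[(c)] every minimizer $\Psi$ satisfies $e^{\beta|\cdot|}\Psi\in\cH_N$ for
some $\beta>0$.
\end{itemize}
The same is true for bosons and for distinguishable particles, that is, with
$\wedge^N$ replaced by the symmetric or by the full tensor product.
\end{theorem}

Parts (a) and (b) are the main result, Theorem~1.1, of \cite{AG}. Part (c) is a
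by-product of our proof. Theorem~1.2 of \cite{AG} gives it with an explicit
rate, which we neither need nor reprove.

The idea for (a) is the following. At $\alpha=1$ the energy of a product of two
separated clusters $\varphi$ and $\psi$ is exactly the sum of their energies.
We multiply this product by $\sqrt{1-tF}$, where $F$ is the Coulomb interaction
between the clusters with its averages over each cluster removed. This leaves
the density, and with it the non-linear term in \eqref{PT}, unchanged. The
repulsion drops by $t$ times the variance of $F$, and the kinetic energy rises
by $O(t^2)$. The uncertainty principle prevents the variance from being small.
Nothing in this argument requires $\varphi$ and $\psi$ to be minimizers or to
solve an equation.

For $A=0$, binding and the existence of a minimizer are due to Lewin
\cite{Le}. The strategy of playing a power-law attraction against an
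exponentially small cut-off error is already present in his work. He obtains
the attraction from the trial state of Lieb and Thirring \cite{LT} and an
average over rotations, which is not available in a magnetic field. Griesemer,
Hantsch and Wellig \cite{GHW} treated one and two polarons in a magnetic field.
They deduce binding from the fact that a product of minimizers violates the
Euler-Lagrange equation. The extension of this argument to $N$ fermions in
\cite{AG} goes through exponential bounds on minimizers and their derivatives,
approximate Euler-Lagrange equations, and a multipole expansion. The minimizers
themselves are obtained there from a refined concentration compactness
principle. None of these steps is needed for the proof of (a) and (b) below.
Applications of the theorem to the Fr\"ohlich model can be found in
\cite{We,AH}.

Several of our ingredients are borrowed. Trial states of the form
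$\sqrt{1+J}\,\varphi\otimes\psi$ with unchanged marginals were introduced by
Kooi and Gori-Giorgi \cite{KG} for computing dispersion coefficients of atoms
and molecules. They observed that the gain is linear in $J$ and that the cost
is quadratic and purely kinetic. The function $F$ appears, up to a constant, as
an error term in \cite{AG}, where Lemma~5.1 bounds its variance for truncated
minimizers. The induction on $N$ and the cluster decomposition of the
linearized functional also follow \cite{AG}, and the linearization is that of
\cite{FLST}. Cutting along a shell of small mass is a familiar device from
\cite{Li}. We add two things. The first is the choice $J=-tF$, together with a
variance bound for arbitrary confined states that takes two integrations by
parts. The second is a tail inequality for approximate minimizers,
Proposition~\ref{tail}, which gives compactness, decay and the cost of
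confinement at the same time.

In Section~\ref{prep} we reduce Theorem~\ref{main} to two propositions and
collect our tools. Section~\ref{sec:tail} contains the tail inequality, and
Section~\ref{sec:exist} derives the first proposition from it. The second one
is proved in Section~\ref{sec:bind}, which can be read independently of
Sections~\ref{sec:tail} and~\ref{sec:exist}. Two routine properties of $\cE^N$
are verified in the appendix.

\section{Preparations and reduction to two estimates}\label{prep}

We call a state \emph{$R$-confined} if its density vanishes for $|x|>R$. Let
$E^N(R)\ge E^N$ be the infimum of $\cE^N$ over the $R$-confined states.

\begin{proposition}[\textbf{Localization}]\label{loc}
Let $\alpha>0$ and suppose that $M$ polarons bind for every $M\le N$. Then
statements (b) and (c) of Theorem~\ref{main} hold, and there is $b>0$ such that
\begin{equation}\label{cost}
  E^N(R)<E^N+e^{-bR}\qquad\text{for all large } R .
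\end{equation}
\end{proposition}

\begin{proposition}[\textbf{Attraction}]\label{attr}
Let $\alpha=1$, $1\le k<N$ and $K,R\ge1$. If $\varphi\in\cQ_k$ and
$\psi\in\cQ_{N-k}$ are $R$-confined states with $T(\varphi),T(\psi)\le K$, then
\begin{equation}\label{gain}
  E^N\le\cE^k(\varphi)+\cE^{N-k}(\psi)-cR^{-8},
\end{equation}
where $c>0$ depends only on $N$ and $K$.
\end{proposition}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
First let $\alpha=1$. We prove \eqref{binding} by induction on $N$. Suppose
that $M$ polarons bind for all $M<N$, and let $1\le k<N$. By
Proposition~\ref{loc} there are $b>0$ and, for all large $R$, two $R$-confined
states whose energies are within $e^{-bR}$ of $E^k$ and $E^{N-k}$,
respectively. Their kinetic energies are bounded uniformly in $R$, by
Lemma~\ref{routine}~(a). Hence Proposition~\ref{attr} gives
\[
  E^N\le E^k+E^{N-k}+2e^{-bR}-cR^{-8}<E^k+E^{N-k}
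\]
for large $R$. This completes the induction.

As a function of $\alpha\in(0,\infty)$, each $E^M$ is a finite infimum of
affine functions, hence concave and continuous. It depends on $A$ only through
$B$, by gauge invariance. The finitely many binding inequalities for $M\le N$
therefore persist on an interval $(\alpha_{N,B},1]$. This proves (a), and
Proposition~\ref{loc} gives (b) and (c) on the same interval.
\end{proof}

We now collect the tools. Since $A$ is linear, the \emph{magnetic translation}
\[
  \Psi\mapsto e^{iA(h)\cdot(x_1+\dots+x_N)}\,\Psi(x_1+h,\dots,x_N+h),
  \qquad h\in\R^3,
\]
shifts the density by $-h$ and preserves $T$ and $\cE^N$.

Write $D_A=(D_{A,x_1},\dots,D_{A,x_N})$, and let $u$ be a real, bounded
Lipschitz function on $\R^{3N}$. From
$\nabla|\Psi|^2=2\operatorname{Re}(\overline\Psi\, iD_A\Psi)$ and
$iD_A(u\Psi)=u\,iD_A\Psi+\Psi\nabla u$ we get, almost everywhere,
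\begin{gather}
  \big|\nabla|\Psi|^2\big|\le2|\Psi|\,|D_A\Psi|,\label{dia}\\
  |D_A(u\Psi)|^2=u^2|D_A\Psi|^2+\tfrac12\nabla u^2\cdot\nabla|\Psi|^2
  +|\nabla u|^2|\Psi|^2.\label{product}
\end{gather}
These relations do not depend on any symmetry of $\Psi$.

Let $V_\sigma=\sigma*|\cdot|^{-1}$. All our bounds on such potentials come from
the following standard estimate, which is also used in \cite{GHW,AG}.

\begin{lemma}\label{pot}
Let $\Psi\in\cQ_N$ be a state, $0\le\sigma\le\rho_\Psi$ and $\ell>0$. Then, for
all $x\in\R^3$,
\begin{equation}\label{Vbound}
  V_\sigma(x)\le2\Big(T(\Psi)\int_{|y-x|<\ell}\sigma(y)\,dy\Big)^{1/2}
  +\frac N\ell .
\end{equation}
In particular, $\|V_{\rho_\Psi}\|_\infty\le2\sqrt{NT(\Psi)}$.
\end{lemma}

\begin{proof}
Hardy's inequality $\int|f(y)|^2|x-y|^{-2}dy\le4\|\nabla f\|^2$ on $H^1(\R^3)$
and the diamagnetic inequality $|\nabla|f||\le|D_Af|$
\cite[Theorem~7.21]{LL}, applied in each variable, give
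$\int\rho_\Psi(y)|x-y|^{-2}dy\le4T(\Psi)$. Now use the Cauchy-Schwarz
inequality on $|y-x|<\ell$, and $\int\sigma\le N$ on the complement. For the
last claim let $\ell\to\infty$.
\end{proof}

For $0\le\sigma\in L^1(\R^3)$ with bounded $V_\sigma$ we define, as a quadratic
form on $\cQ_N$,
\[
  H^N_\sigma=\sum_{j=1}^N\big(D_{A,x_j}^2-\alpha V_\sigma(x_j)\big)
  +\sum_{i<j}\frac1{|x_i-x_j|}+\alpha D(\sigma).
\]
For $N=0$ this is the number $H^0_\sigma=\alpha D(\sigma)$.

\begin{lemma}[\textbf{Linearization} \cite{FLST}]\label{lin}
Every state satisfies $\langle\Psi,H^N_\sigma\Psi\rangle\ge\cE^N(\Psi)$, with
equality for $\sigma=\rho_\Psi$. In particular, $H^N_\sigma\ge E^N$.
\end{lemma}

\begin{proof}
The difference of the two sides is $\alpha D(\sigma-\rho_\Psi)$, and
$D(f)\ge0$ for every real $f$ with $D(|f|)<\infty$ \cite[Theorem~9.8]{LL}.
\end{proof}

\section{Non-vanishing and the tail inequality}\label{sec:tail}

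In this section and the next we assume the hypotheses of
Proposition~\ref{loc}. Let $(\Psi_n)$ be a minimizing sequence of states for
$\cE^N$, with densities $\rho_n$. By Lemma~\ref{routine}~(a),
$K:=\sup_nT(\Psi_n)$ is finite.

\begin{lemma}[\textbf{Non-vanishing}]\label{nonvan}
There are $r_0,\gamma>0$ such that, after omitting finitely many $\Psi_n$ and
applying magnetic translations to the others,
\begin{equation}\label{anchor}
  \alpha D\big(\rho_n\one_{\{|x|<r_0\}}\big)\ge\gamma\qquad\text{for all } n.
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda$ be the infimum of $T$ over the one-particle states. We first show
that $E^1<\lambda$, a fact known from \cite{GHW}. Take a real
$\chi\in C_0^\infty(\R^3)$, supported in the unit ball, with $\|\chi\|=1$, and
put $\chi_y(x)=s^{-3/2}\chi((x-y)/s)$ for $s>0$. A one-particle state supported
in a ball of radius $s$ has $D(\rho)\ge1/(4s)$. So for every state
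$f\in\cQ_1$,
\[
  E^1+\frac\alpha{4s}
  =\Big(E^1+\frac\alpha{4s}\Big)\int\|\chi_yf\|^2dy
  \le\int T(\chi_yf)\,dy=T(f)+\frac{\|\nabla\chi\|^2}{s^2},
\]
where we used $\int\chi_y^2\,dy=1$ and \eqref{product}. Taking the infimum over
$f$ and choosing $s$ large gives $E^1<\lambda$.

The binding inequalities imply $E^N\le NE^1$. Therefore
\[
  \frac{\alpha N}2\sup V_{\rho_n}\ge\alpha D(\rho_n)\ge N\lambda-\cE^N(\Psi_n)
  \longrightarrow N\lambda-E^N>0 .
\]
Hence there is $v>0$ such that, after translations, $V_{\rho_n}(0)\ge2v$ for
all large $n$. Put $r_0=N/v$. By \eqref{Vbound} with $\ell=r_0$, the mass of
$\rho_n$ in $\{|x|<r_0\}$ is at least $\kappa=v^2/(4K)$. Thus \eqref{anchor}
holds with $\gamma=\alpha\kappa^2/(4r_0)$.
\end{proof}

From now on we assume \eqref{anchor}. Let
\[
  m_n(R)=\int_{\max_j|x_j|>R}|\Psi_n|^2
\]
be the probability that some particle lies outside the ball of radius $R$.

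\begin{proposition}[\textbf{Tail inequality}]\label{tail}
There are $d,L>0$ such that, for all $n$ and all $R\ge r_0$,
\begin{equation}\label{tailineq}
  \big(E^N(R+L)-E^N\big)\big(1-m_n(R)\big)+d\,m_n(R+L)
  \le\cE^N(\Psi_n)-E^N+\frac d2\,m_n(R).
\end{equation}
\end{proposition}

\begin{proof}
Let $2d>0$ be the smallest of the numbers $\gamma$ and $E^k+E^{N-k}-E^N$,
$1\le k<N$. Fix an integer $\ell$ so large that
\[
  \eps:=2\sqrt{\frac{KN}\ell}+\frac N\ell\le\frac d{\alpha N}
  \qquad\text{and}\qquad N\Big(\frac\pi{2\ell}\Big)^2\le\frac d2,
\]
and put $L=3\ell^2$. We now fix $n$ and $R$, and write $\Psi=\Psi_n$,
$\rho=\rho_n$.

\smallskip\noindent
\textbf{Step 1}: \emph{Splitting the density.} The region $R\le|x|<R+L$
consists of $\ell$ shells of width $3\ell$. On one of them, say
$r-\ell\le|x|<r+2\ell$, the mass of $\rho$ is at most $N/\ell$. Let
$\rin=\rho\one_{\{|x|<r\}}$ and $\rout=\rho-\rin$. By \eqref{Vbound},
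\begin{equation}\label{Vsmall}
  V_{\rout}(x)\le\eps\quad\text{if }|x|\le r+\ell,\qquad\qquad
  V_{\rin}(x)\le\eps\quad\text{if }|x|\ge r,
\end{equation}
because in both cases only the chosen shell contributes to the integral in
\eqref{Vbound}.

\smallskip\noindent
\textbf{Step 2}: \emph{Splitting the particles.} Let $\theta(x)$ be $0$ for
$|x|\le r$, $\pi/2$ for $|x|\ge r+\ell$, and affine in $|x|$ in between. For
$S\subset\{1,\dots,N\}$ put
\[
  J_S=\prod_{j\in S}\cos\theta(x_j)\prod_{j\notin S}\sin\theta(x_j),\qquad
  I_S=\big\langle J_S\Psi,(H^N_\rho-E^N)J_S\Psi\big\rangle .
\]
Then $\sum_SJ_S^2=1$. Moreover $\sum_S|\nabla J_S|^2=\sum_j|\nabla\theta(x_j)|^2$
is at most $d/2$, and it vanishes if all $|x_j|\le R$. Summing \eqref{product}
over $u=J_S$ (the IMS formula) and using
$\langle\Psi,H^N_\rho\Psi\rangle=\cE^N(\Psi)$, we obtain
\begin{equation}\label{IMS}
  \sum_SI_S\le\cE^N(\Psi)-E^N+\frac d2\,m_n(R).
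\end{equation}

\smallskip\noindent
\textbf{Step 3}: \emph{Lower bounds.} If $|S|=N$, then $J_S\Psi$ is a multiple
of an $(R+L)$-confined state, and $J_S=1$ if all $|x_j|\le R$. By
Lemma~\ref{lin},
\begin{equation}\label{allin}
  I_S\ge\big(E^N(R+L)-E^N\big)\big(1-m_n(R)\big).
\end{equation}

Now let $|S|=k<N$. On the support of $J_S$ we have $|x_j|\le r+\ell$ for
$j\in S$ and $|x_j|\ge r$ for $j\notin S$. We drop the repulsion between these
two groups and use \eqref{Vsmall} and $D(\rho)\ge D(\rin)+D(\rout)$. On
functions supported there, this gives
\[
  H^N_\rho\ge H^k_{\rin}+H^{N-k}_{\rout}-\alpha N\eps,
\]
where the first operator acts on the particles in $S$ and the second on the
others. Since $J_S$ is symmetric within each group,
$J_S\Psi\in\cH_k\otimes\cH_{N-k}$ after relabeling. On this space
$H^{N-k}_{\rout}\ge E^{N-k}$ and, if $k\ge1$, $H^k_{\rin}\ge E^k$, by
Lemma~\ref{lin}. If $k=0$, then $H^0_{\rin}\ge\gamma$ by \eqref{anchor}. In
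either case the sum of the two operators is at least $E^N+2d$. As
$\alpha N\eps\le d$, we conclude that
\begin{equation}\label{someout}
  \sum_{|S|<N}I_S\ge d\sum_{|S|<N}\|J_S\Psi\|^2\ge d\,m_n(R+L),
\end{equation}
because $\sum_{|S|<N}J_S^2=1$ as soon as some $|x_j|>R+L$. Inserting
\eqref{allin} and \eqref{someout} into \eqref{IMS} proves \eqref{tailineq}.
\end{proof}

\section{Cost of confinement and existence of a minimizer}\label{sec:exist}

\begin{proof}[\textbf{Proof of Proposition~\ref{loc}}]
Let $m(R)=\limsup_nm_n(R)\le1$. Both terms on the left of \eqref{tailineq} are
non-negative. Keeping only the second one and letting $n\to\infty$, we find
$m(R+L)\le m(R)/2$ for $R\ge r_0$. Hence, for some constant $C$,
\begin{equation}\label{decay}
  m(R)\le C\,2^{-R/L}.
\end{equation}
Keeping only the first one, we find $E^N(R+L)-E^N\le d\,m(R)$ as soon as
$m(R)\le1/2$. This proves \eqref{cost}.

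A subsequence of $(\Psi_n)$ converges weakly in $\cQ_N$ to some $\Psi$. As $A$
is locally bounded, this subsequence is bounded in $H^1$ of every ball, so it
converges in $L^2_{\mathrm{loc}}$ by Rellich's theorem. Thus
$\|\Psi\|^2\ge1-m(R)$ for every $R$, and \eqref{decay} gives $\|\Psi\|=1$. The
convergence is therefore strong in $\cH_N$, and $\Psi$ is a minimizer by
Lemma~\ref{routine}~(b). This proves (b).

Finally, any minimizer forms a constant minimizing sequence, for which the
translation in Lemma~\ref{nonvan} can be chosen independent of $n$. Then
\eqref{decay} bounds the tails of the translated minimizer, and (c) follows.
\end{proof}

\section{Proof of attraction}\label{sec:bind}

In this section we prove Proposition~\ref{attr}, so $\alpha=1$. Fix a unit
vector $\omega\in\R^3$. After a magnetic translation, $\rho_\psi$ is supported
in the closed ball of radius $R$ about $4R\omega$. Write $X=(x_1,\dots,x_k)$ and
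$Y=(y_1,\dots,y_{N-k})$, and consider the probability densities
$\mu(X)=|\varphi(X)|^2$ and $\nu(Y)=|\psi(Y)|^2$. Their product is supported in
\[
  \Omega=\{(X,Y):|x_i|\le R,\ |y_j-4R\omega|\le R\text{ for all } i,j\},
\]
and the functions below need only be defined near $\Omega$. On $\Omega$, each
difference $z=y_j-x_i$ lies within $2R$ of $4R\omega$. Its angle with $\omega$
is thus at most $\pi/6$, and
\begin{equation}\label{geometry}
  2R\le|z|\le6R,\qquad(\omega\cdot z)^2\ge\tfrac34|z|^2 .
\end{equation}

Let $W(X,Y)=\sum_{i,j}|y_j-x_i|^{-1}$ be the repulsion between the clusters,
and let
\[
  F(X,Y)=W(X,Y)-\int W(X,Y')\nu(Y')\,dY'-\int W(X',Y)\mu(X')\,dX'
  +\iint W\mu\nu .
\]
This function is smooth near $\Omega$, and it is symmetric in the $x_i$ and in
the $y_j$. By construction,
\begin{equation}\label{centered}
  \int F(X,Y)\mu(X)\,dX=0,\qquad\int F(X,Y)\nu(Y)\,dY=0 .
\end{equation}
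Since $W$ has at most $N^2/4$ terms, \eqref{geometry} shows that
\begin{equation}\label{Fbounds}
  |F|\le N^2R^{-1},\qquad|\nabla F|\le N^2R^{-2}\qquad\text{on }\Omega .
\end{equation}

\smallskip\noindent
\textbf{Step 1}: \emph{The variance of $F$ satisfies}
\begin{equation}\label{variance}
  \iint F^2\mu\nu\ge aR^{-6},\qquad a:=(864K)^{-2}.
\end{equation}
Let $\partial=\omega\cdot\nabla_{x_1}$, $\partial'=\omega\cdot\nabla_{y_1}$ and
$z=y_1-x_1$. The only term of $F$ that depends on both $x_1$ and $y_1$ is
$|z|^{-1}$. So, by \eqref{geometry},
\[
  -\partial\partial'F=\frac{3(\omega\cdot z)^2-|z|^2}{|z|^5}\ge\frac1{(6R)^3}
  \qquad\text{on }\Omega .
\]
We integrate this against $\mu\nu$. By \eqref{dia}, the compactly supported
functions $\mu$ and $\nu$ belong to $W^{1,1}$, so we may integrate by parts in
$x_1$ and in $y_1$. With \eqref{dia} and the Cauchy-Schwarz inequality we get
\[
  \frac1{(6R)^3}\le-\iint F\,\partial\mu\,\partial'\nu
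  \le4\iint|F|\,|\varphi||\psi|\,|D_A\varphi||D_A\psi|
  \le4K\Big(\iint F^2\mu\nu\Big)^{1/2},
\]
which is \eqref{variance}.

\smallskip\noindent
\textbf{Step 2}: \emph{The trial function.} Let $t=aN^{-4}R^{-2}$. Then
$|tF|\le1/2$ on $\Omega$, and we define
\[
  \Phi=u\;\varphi\otimes\psi,\qquad u=\sqrt{1-tF}.
\]
The expression \eqref{PT} makes sense without any symmetry, and we claim that
\begin{equation}\label{identity}
  \cE^N(\Phi)=\cE^k(\varphi)+\cE^{N-k}(\psi)
  -t\iint F^2\mu\nu+\iint|\nabla u|^2\mu\nu .
\end{equation}

By \eqref{centered}, $|\Phi|^2=(1-tF)\mu\nu$ has the marginals $\mu$ and $\nu$.
Hence $\|\Phi\|=1$, the repulsion within each cluster is unchanged, and
$\rho_\Phi=\rho_\varphi+\rho_\psi$, so that
\[
  D(\rho_\Phi)=D(\rho_\varphi)+D(\rho_\psi)+\iint W\mu\nu .
\]
Since $W-F$ is a function of $X$ plus a function of $Y$, \eqref{centered} also
gives $\iint(W-F)F\mu\nu=0$. The repulsion between the clusters is therefore
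\[
  \iint W|\Phi|^2=\iint W\mu\nu-t\iint F^2\mu\nu .
\]
The two terms $\iint W\mu\nu$ cancel in \eqref{PT}, because $\alpha=1$. By
\eqref{product}, the kinetic energy of the first $k$ particles is
\[
  \iint\Big(u^2|D_A\varphi|^2+\tfrac12\nabla_Xu^2\cdot\nabla\mu
  +|\nabla_Xu|^2\mu\Big)\nu
  =T(\varphi)+\iint|\nabla_Xu|^2\mu\nu,
\]
where we used that $\int u^2\nu\,dY=1$ for all $X$, and hence
$\int\nabla_Xu^2\,\nu\,dY=0$. The same computation applies to the other $N-k$
particles, and \eqref{identity} follows.

By \eqref{Fbounds} and the choice of $t$,
\[
  |\nabla u|^2=\frac{t^2|\nabla F|^2}{4(1-tF)}\le\frac{t^2N^4}{2R^4}
  =\frac{ta}{2R^6}\qquad\text{on }\Omega .
\]
Together with \eqref{variance} and \eqref{identity}, this yields
\begin{equation}\label{final}
  \cE^N(\Phi)\le\cE^k(\varphi)+\cE^{N-k}(\psi)-\frac{a^2}{2N^4}\,R^{-8}.
\end{equation}

\smallskip\noindent
\textbf{Step 3}: \emph{Statistics.} For distinguishable particles $\Phi$ is a
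state, and \eqref{gain} is proved. For fermions and bosons, the symmetry of $F$
shows that $\Phi\in\cH_k\otimes\cH_{N-k}$. Its normalized antisymmetrization,
or symmetrization, is thus
\[
  \Psi=\binom Nk^{-1/2}\sum_{|S|=k}\pm\,\Phi_S\in\cH_N,
\]
where $\Phi_S$ is $\Phi$ with the particles relabeled so that those in $S$ form
the first cluster. The two balls are disjoint, so the $\Phi_S$ have disjoint
supports. Hence $|\Psi|^2$ and $|D_A\Psi|^2$ are averages of relabeled copies
of $|\Phi|^2$ and $|D_A\Phi|^2$. It follows that $\Psi$ has the same norm,
density, kinetic energy and repulsion energy as $\Phi$. So
$E^N\le\cE^N(\Psi)=\cE^N(\Phi)$, and \eqref{final} proves
Proposition~\ref{attr}.\qed

\appendix
\section{Elementary properties of $\cE^N$}

\begin{lemma}\label{routine}
Let $\alpha>0$.
\begin{itemize}
\item[(a)] $E^N$ is finite, and $T$ is bounded on every set of states on which
$\cE^N$ is bounded above.
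\item[(b)] If a minimizing sequence $(\Psi_n)$ converges to $\Psi$ weakly in
$\cQ_N$ and strongly in $\cH_N$, then $\Psi$ is a minimizer.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{pot},
$D(\rho_\Psi)\le\frac N2\|V_{\rho_\Psi}\|_\infty\le N^{3/2}T(\Psi)^{1/2}$. Hence
every state satisfies $\cE^N(\Psi)\ge T(\Psi)-\alpha N^{3/2}T(\Psi)^{1/2}$.

(b) The limit $\Psi$ is a state. Let $\rho_n$ and $\rho$ be the densities of
$\Psi_n$ and $\Psi$. Then $\|\rho_n-\rho\|_{L^1}\le2N\|\Psi_n-\Psi\|\to0$, and
the potentials are uniformly bounded by (a) and Lemma~\ref{pot}. Therefore
\[
  D(\rho_n)-D(\rho)=\frac12\int(V_{\rho_n}+V_\rho)(\rho_n-\rho)
  \longrightarrow0 .
\]
The kinetic energy is weakly lower semicontinuous in $\cQ_N$, and the repulsion
energy is lower semicontinuous in $\cH_N$ by Fatou's lemma. So
$\cE^N(\Psi)\le\lim_n\cE^N(\Psi_n)=E^N$.
\end{proof}

\end{document}
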